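\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{cor}{\bf Corollary}
\newtheorem{defn}{\bf Definition}
\newtheorem{rem}{\bf Remark}
\newtheorem{ex}{\bf Example}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Diversity-Multiplexing Tradeoff of the Two-User MIMO Interference Channel with Arbitrary Numbers of Antennas and Link Strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity-multiplexing tradeoff of the two-user MIMO interference channel in quasi-static Rayleigh fading is determined when the transmitters know the channel and obey a short-term power constraint. The antenna numbers at the four terminals, the SNR exponents of the four links and the two multiplexing gains are all arbitrary. The tradeoff is the minimum of seven convex functions, each of which is the value of a linear program of polynomial size. When the four links have equal SNR, it is found in closed form for every antenna configuration, and it equals the tradeoff of the worse of the two Z channels obtained by deleting a cross link. It is also shown that two $M\times N$ links of equal strength retain their single-user tradeoff at every interference level if and only if $\max\{M,N\}\ge 3\min\{M,N\}-1$. The proofs rest on asymptotic joint eigenvalue distributions of correlated Wishart matrices, obtained in a form that can be iterated around the cycle of four links.
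\end{abstract}

\section{Introduction}

Interference and fading are the two main limits on the performance of wireless networks, and multiple antennas are used against both. The basic model containing all three is the two-user multiple-input multiple-output (MIMO) interference channel (IC). For fixed channel matrices it is well understood at high signal-to-noise ratio (SNR). Its degrees of freedom were found in \cite{JF}, its generalized degrees of freedom in \cite{KVgdof}, and its capacity region is known to within a constant gap \cite{ETW,TT,KVgap}. Under slow fading, rate must also be weighed against reliability. This is done by the diversity-multiplexing tradeoff (DMT), which is known for the point-to-point \cite{ZT} and multiple-access \cite{TVZ} MIMO channels.

For the IC with channel state information at the transmitters (CSIT), the DMT has been available only in special cases. The single-antenna channel was treated in \cite{AL}, and bounds and conjectures for symmetric MIMO channels were given in \cite{ALV}. The closest results are those of Karmakar and Varanasi on the symmetric MIMO IC \cite{KVsym} and on the MIMO Z channel, in which one cross link is absent \cite{KVZ}. The work \cite{KVsym} also covers a class of channels with unequal receivers. Single-antenna channels without CSIT were studied in \cite{RV,AB}. To our knowledge, the DMT of the fully connected IC with arbitrary antenna numbers has remained open, even when all links have the same SNR. Unequal antenna numbers are the rule in practice, since base stations and mobile terminals differ in size.

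The difficulty is that the four links form a cycle. In one sum-rate bound, each direct link is whitened on the left by one cross link and on the right by the other. In the two weighted sum-rate bounds, a direct link also appears twice, with a different whitening each time.

We start from the method used in \cite{DDF} for the half-duplex relay channel (see also \cite{LVY}). There, one conditions on a Wishart matrix, whitens a second matrix by it, and finds the joint distribution of the SNR exponents of the two sets of eigenvalues. The outage probability then becomes an optimization over these exponents. We prove a version of that distribution with uniform error terms, together with a companion result in which the eigenvalues of both matrices are prescribed. The two results can be applied one after the other at the four terminals. This gives the DMT of every two-user MIMO IC with CSIT (Theorem~\ref{thm:main}), a closed form for equal SNRs (Theorem~\ref{thm:closed}), and the exact number of antennas at which interference stops affecting the DMT (Corollary~\ref{cor:free}).

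Section~\ref{sec:model} gives the model, and Section~\ref{sec:eig} gives the eigenvalue distributions. The general DMT is derived in Section~\ref{sec:dmt} and the closed forms in Section~\ref{sec:closed}. Section~\ref{sec:compare} compares the DMT with that of a scheme using no CSIT, and Section~\ref{sec:concl} concludes. Proofs are in the appendices.

\emph{Notations:} We write $(x)^+=\max\{x,0\}$ and $x\land y=\min\{x,y\}$. The relation $A\preceq B$ means that $B-A$ is positive semidefinite. The function $d_{m,n}$ is the point-to-point DMT of \cite{ZT}, which linearly interpolates the values $(m-r)^+(n-r)^+$ at the integers $r\ge0$.

Let $\mathcal E_n=\{x\in\mathbb R^n:x_1\ge\dots\ge x_n\ge0\}$, with the $\ell^1$ norm $\|\cdot\|$. If $X\succeq I_n$ has eigenvalues $\rho^{x_1}\ge\dots\ge\rho^{x_n}$, its \emph{exponent vector} is $\xi(X)=x$. We identify $x\in\mathcal E_n$ with its \emph{profile}
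\[
x(\tau)=\#\{l:x_l>\tau\},\qquad \tau>0,
\]
which is a nonincreasing integer-valued function. Integrals are over $\tau\in(0,\infty)$ unless limits are shown, and $|u|=\int u$ for $u\ge0$. Thus $|x|=\sum_l x_l$ and $\|x-y\|=\int|x(\tau)-y(\tau)|\,d\tau$. The inequality $x\le y$ has the same meaning for vectors and for profiles. We also put
\[
E(x,y)=\sum_{l,l'}(x_l-y_{l'})^+=\int x\,(n-y).
\]
Inside integrals, all operations act on profiles. Such integrals are Lipschitz functions of the vectors.

\section{System Model}
\label{sec:model}

Transmitter $i$ has $M_i$ antennas and a message for receiver $i$, which has $N_i$ antennas, $i=1,2$. Receiver $j$ observes
\[
Y_j=G_{1j}X_1+G_{2j}X_2+Z_j,\qquad G_{ij}=\rho^{a_{ij}/2}H_{ij}.
\]
The matrices $H_{ij}\in\mathbb C^{N_j\times M_i}$ and the noise vectors $Z_j$ are independent, with i.i.d.\ $\mathcal{CN}(0,1)$ entries. The matrices are constant over a codeword and known to all terminals. Each transmitter has average power at most one in every channel realization. The exponents satisfy $a_{11},a_{22}>0$ and $a_{12},a_{21}\ge0$.

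Let $\mathcal C(H)$ be the capacity region for the given matrices. The DMT at multiplexing gains $r_1,r_2>0$ is the outage exponent
\[
d(r_1,r_2)=\lim_{\rho\to\infty}\frac{-\log\Pr\{(r_1\log\rho,\;r_2\log\rho)\notin\mathcal C(H)\}}{\log\rho}.
\]
The existence of the limit is part of Theorem~\ref{thm:main}.

Put $S_{ij}=I+G_{ij}G_{ij}^\dagger$ and $T_{ij}=I+G_{ij}^\dagger G_{ij}$, and define
\begin{align*}
I_1&=\log\det S_{11},\\
I_3&=\log\det(I+G_{11}T_{12}^{-1}G_{11}^\dagger)+\log\det(S_{12}+G_{22}G_{22}^\dagger),\\
I_5&=\log\det(S_{21}+G_{11}T_{12}^{-1}G_{11}^\dagger)+\log\det(S_{12}+G_{22}T_{21}^{-1}G_{22}^\dagger),\\
I_6&=\log\det(S_{21}+G_{11}G_{11}^\dagger)+\log\det(I+G_{11}T_{12}^{-1}G_{11}^\dagger)\\
&\qquad+\log\det(S_{12}+G_{22}T_{21}^{-1}G_{22}^\dagger).
\end{align*}
Let $I_2,I_4,I_7$ be obtained from $I_1,I_3,I_6$ by exchanging the users. We use the following known result.

\begin{lemma}[\cite{KVgap}; see also \cite{TT}]
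\label{lem:gap}
Every pair $(R_1,R_2)\in\mathcal C(H)$ satisfies
\[
R_1\le I_1,\quad R_2\le I_2,\quad R_1+R_2\le I_3\land I_4\land I_5,\quad 2R_1+R_2\le I_6,\quad R_1+2R_2\le I_7.
\]
Conversely, if a nonnegative pair satisfies these inequalities, then $((R_1-\kappa)^+,(R_2-\kappa)^+)\in\mathcal C(H)$. The constant $\kappa$ depends only on the antenna numbers.
\end{lemma}

\section{Joint Eigenvalue Distributions of Correlated Matrices}
\label{sec:eig}

We shall condition several times in succession, so the estimates must be uniform in the conditioning variables. Put $\eps=(\log\rho)^{-1/2}$. Then $\eps\to0$, while $\rho^{\eps}$ eventually exceeds every constant and every fixed power of $1/\eps$. Implied constants depend only on the matrix sizes and on an upper bound for the exponents involved, and $\rho$ is always large.

\begin{defn}
\label{def:cost}
A random vector $\xi\in\mathcal E_n$ \emph{has cost $J$ on the set $\mathcal F$} if the following hold.

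(a) The vector $\xi$ lies within $O(\eps)$ of $\mathcal F$, except on an event whose probability decays faster than every power of $\rho$.

(b) $\Pr(\|\xi-z\|\le\eps)\le\rho^{-J(z)+O(\eps)}$, uniformly for $z$ in bounded subsets of $\mathcal E_n$.

(c) For some constant $C$, $\Pr(\|\xi-z\|\le C\eps)\ge\rho^{-J(z)-O(\eps)}$, uniformly for $z\in\mathcal F$.
\end{defn}

The basic estimate is the probability that one randomly rotated matrix fits under another.

\begin{lemma}
\label{lem:align}
Let $X,Y\succeq I_n$ have exponent vectors $x,y$, and let $U$ be a Haar unitary matrix. For every fixed $c\ge1$,
\[
\Pr(UXU^\dagger\preceq cY)\le\rho^{-E(x,y)+O(\eps)},
\]
and this probability is zero unless $x_l\le y_l+\log_\rho c$ for all $l$. If $x\le y$ and $c_n=16n^4$, then
\[
\Pr(UXU^\dagger\preceq c_nY)\ge\rho^{-E(x,y)-O(\eps)}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:align}.
\end{IEEEproof}

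\begin{thm}
\label{thm:wishart}
Let $H\in\mathbb C^{n\times m}$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. Let $B\succ0$ have eigenvalues $\rho^{b_1},\dots,\rho^{b_m}$ with real exponents bounded above, and put $b(\tau)=\#\{l:b_l>\tau\}$. Then $w=\xi(I_n+HBH^\dagger)$ has cost
\[
\int(b-w)(n-w)\quad\text{on the set}\quad\{w\in\mathcal E_n:\ w(\tau)\le b(\tau)\}.
\]
\end{thm}

\begin{thm}
\label{thm:sum}
Let $X,Y\succeq I_n$ have bounded exponent vectors $x,y$, and let $X_U=UXU^\dagger$ with $U$ Haar. Define the \emph{overlap} $\theta=\xi\big(2(X_U^{-1}+Y^{-1})^{-1}\big)$. Then
\[
\log_\rho\det(X_U+Y)=|x|+|y|-|\theta|+O(\eps),
\]
and $\theta$ has cost
\[
\int\theta\,(n-x-y+\theta)\quad\text{on the set}\quad\{\theta\in\mathcal E_n:\ (x(\tau)+y(\tau)-n)^+\le\theta(\tau)\le x(\tau)\land y(\tau)\}.
\]
\end{thm}

\begin{IEEEproof}[Proof (Outline)]
In both theorems the random matrix is compared with a test matrix. The probability of the comparison is computed once directly, and once through Lemma~\ref{lem:align} after conditioning on the eigenvalues. This gives the upper bound (b). It also shows that only exponents close to those of the test matrix can account for the probability, which gives the lower bound (c). The full proofs are in Appendix~\ref{app:laws}.
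\end{IEEEproof}

\begin{rem}
Lemma~\ref{lem:align} is a probabilistic form of the estimate for $\det[e^{-\rho\xi_j\lambda_i}]$ on which \cite{DDF} is built. Sharp bounds for the associated unitary integral appear in \cite{GS}. When $B$ is proportional to the inverse of a regularized Wishart matrix, Theorem~\ref{thm:wishart} is the conditional distribution of \cite{DDF,LVY}, written in terms of profiles. Theorem~\ref{thm:sum} is the step that allows iteration. Its form was suggested by Birkhoff's count of the subgroups of a finite abelian $p$-group \cite{Bir}.
\end{rem}

\section{DMT of the MIMO Interference Channel}
\label{sec:dmt}

For integers $m,n,u$ put
\[
\delta(m,n;u)=(m-u)(n-u)\quad\text{if }0\le u\le m\land n,
\]
and $\delta(m,n;u)=+\infty$ otherwise. Let $p,q,k$ be profiles that vanish beyond $a_{12},a_{21},a_{11}$, respectively. They describe the links $G_{12},G_{21},G_{11}$. Let $u_1,u,v$ be measurable integer-valued functions on $(0,a_{11})$, and let $u_2$ be one on $(0,a_{22})$. Define
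\begin{align*}
L_{12}&=\int_0^{a_{12}}\delta(M_1,N_2;p),\qquad L_{21}=\int_0^{a_{21}}\delta(M_2,N_1;q),\\
D_1&=\int_0^{a_{11}}\delta\big(M_1-p(a_{11}-\tau),\,N_1-q(\tau);\,u_1(\tau)\big)\,d\tau,\\
D_2&=\int_0^{a_{22}}\delta\big(M_2-q(a_{22}-\tau),\,N_2-p(\tau);\,u_2(\tau)\big)\,d\tau,\\
\tilde D_1&=\int_0^{a_{11}}\big[\delta(M_1,N_1;k)+\delta(k,N_1-q;u)+\delta(k,M_1-p;v)\big].
\end{align*}
The term $D_1$ says that a link whitened on both sides acts as a continuum of parallel i.i.d.\ MIMO channels. In the channel at level $\tau$, one cross link removes $p(a_{11}-\tau)$ transmit antennas and the other removes $q(\tau)$ receive antennas. Now put
\begin{align}
d_1(R)&=a_{11}\,d_{M_1,N_1}(R/a_{11}),\nonumber\\
d_5(R)&=\min\big\{L_{12}+L_{21}+D_1+D_2:\ |p|+|q|+|u_1|+|u_2|\le R\big\},\label{eq:d5}\\
d_6(R)&=\min\big\{L_{12}+L_{21}+\tilde D_1+D_2:\ u\ge k-q,\ v\ge k-p,\nonumber\\
&\hspace{42mm}|p|+|q|+|u|+|v|+|u_2|\le R\big\}.\label{eq:d6}
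\end{align}
Let $d_3$ be $d_5$ with $a_{21}$ replaced by $0$, so that $q=0$ and $L_{21}=0$. Let $d_2,d_4,d_7$ be obtained from $d_1,d_3,d_6$ by exchanging the users.

\begin{thm}
\label{thm:main}
For all antenna numbers, all link exponents and all $r_1,r_2>0$,
\begin{align*}
d(r_1,r_2)=\min\big\{&d_1(r_1),\ d_2(r_2),\ d_3(r_1+r_2),\ d_4(r_1+r_2),\\
&d_5(r_1+r_2),\ d_6(2r_1+r_2),\ d_7(r_1+2r_2)\big\}.
\end{align*}
Each $d_i$ is convex, nonincreasing and piecewise linear on $[0,\infty)$. It is the value of a linear program whose size is polynomial in the antenna numbers.
\end{thm}

\begin{IEEEproof}[Proof (Outline)]
By Lemma~\ref{lem:gap}, it suffices to find the outage exponent of each $I_i$. Repeated use of Theorems~\ref{thm:wishart} and~\ref{thm:sum} expresses this exponent as a minimum over at most seven profiles. The auxiliary profiles are then eliminated, and what remains is shown to be a convex program. These steps are carried out in Appendix~\ref{app:main}.
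\end{IEEEproof}

\begin{rem}[Reciprocity]
\label{rem:recip}
Exchange $M_i$ with $N_i$ for both $i$, and $a_{12}$ with $a_{21}$. Problems \eqref{eq:d5} and \eqref{eq:d6} are unchanged if we also exchange $p$ with $q$ and $u$ with $v$, and reflect $u_i(\tau)$ to $u_i(a_{ii}-\tau)$. The functions $d_3$ and $d_4$ are interchanged. Hence the DMT is invariant under reversing all links, in agreement with the reciprocity proved in \cite{KVgap}.
\end{rem}

\begin{ex}
Take single antennas, $a_{11}=a_{22}=1$ and $a_{12}=a_{21}=\alpha\in(0,\frac12]$. Put $\sigma=|p|+|q|\le2\alpha$. In each of $D_1$ and $D_2$, both dimensions equal one on a set of length $1-\sigma$. The objective in \eqref{eq:d5} is therefore $2\alpha-\sigma+2(1-\sigma)-|u_1|-|u_2|$, where $|u_i|\le1-\sigma$. Minimizing, and treating $d_3$ in the same way, we get
\[
d_5(R)=(2-2\alpha-R)^++2(2\alpha-R)^+,\qquad d_3(R)=(2-\alpha-R)^++2(\alpha-R)^+.
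\]
When $r_1=r_2$ is close to $1-\alpha$, the term $d_5$ is smaller than $d_1,\dots,d_4$. The terms $d_6$ and $d_7$ cannot be dropped in general either, since the corresponding bounds already shape the generalized degrees of freedom region \cite{ETW}.
\end{ex}

\section{Closed Form Expressions for the DMT}
\label{sec:closed}

\subsection{Equal SNRs and arbitrary antennas}

Define
\[
f_{12}(t)=(M_1-t)(N_2-t)+N_1(M_1-t)^++M_2(N_2-t)^+
\]
and
\[
t_{12}=\min\big\{\max\{M_1,N_2\},\ M_1+M_2,\ N_1+N_2\big\}.
\]
Let $F_{12}$ linearly interpolate the values $f_{12}(t)$ at $t=0,1,\dots,t_{12}$, and let $F_{12}=0$ beyond $t_{12}$. Define $F_{21}$ by exchanging the users.

\begin{thm}
\label{thm:closed}
If $a_{ij}=1$ for all $i,j$, then $d_3=F_{12}$, $d_4=F_{21}$, and
\[
d(r_1,r_2)=\min\big\{d_{M_1,N_1}(r_1),\ d_{M_2,N_2}(r_2),\ F_{12}(r_1+r_2),\ F_{21}(r_1+r_2)\big\}.
\]
\end{thm}
\begin{IEEEproof}
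See Appendix~\ref{app:closed}.
\end{IEEEproof}

\begin{rem}
The function $d_3$ is the sum-rate exponent of the Z channel studied in \cite{KVZ}. Thus, at equal SNRs, the fully connected channel has the DMT of the worse of its two Z channels. With $n$ antennas at every terminal, $F_{12}=F_{21}=d_{n,3n}$, which recovers the equal-SNR case of \cite{AL,KVsym}. The point $t_{12}\land t_{21}$, where the first of $F_{12},F_{21}$ vanishes, is the sum degrees of freedom of \cite{JF}.
\end{rem}

\subsection{Interference-free DMT}

\begin{cor}
\label{cor:free}
Let $M_1=M_2=M$, $N_1=N_2=N$ and $a_{11}=a_{22}=1$. The identity
\[
d(r_1,r_2)=d_{M,N}(\max\{r_1,r_2\})
\]
holds for all $r_1,r_2>0$ and all $a_{12},a_{21}\ge0$ if and only if $\max\{M,N\}\ge3\min\{M,N\}-1$.
\end{cor}
\begin{IEEEproof}
See Appendix~\ref{app:free}.
\end{IEEEproof}

For comparison, zero-forcing removes all loss in degrees of freedom as soon as $\max\{M,N\}\ge2\min\{M,N\}$.

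\section{Explicit DMTs and a Comparison with Joint Decoding}
\label{sec:compare}

Let all $a_{ij}=1$. Without CSIT, the transmitters can use i.i.d.\ Gaussian codes and the receivers can use simultaneous nonunique decoding \cite[Ch.~6]{EK}. By \cite{ZT}, this achieves
\[
d_{\rm JD}=\min\big\{d_{M_1,N_1}(r_1),\ d_{M_2,N_2}(r_2),\ d_{M_1+M_2,N_1}(r_1+r_2),\ d_{M_1+M_2,N_2}(r_1+r_2)\big\}.
\]
For $M_1\le t\le N_2$ we have $f_{12}(t)=(M_1+M_2-t)(N_2-t)$. Hence $d=d_{\rm JD}$ whenever $M_1\le N_2$, $M_2\le N_1$ and $r_1+r_2\ge\max\{M_1,M_2\}$. In this range CSIT brings no gain, and Theorem~\ref{thm:closed} also gives the DMT without CSIT.

Outside this range the two can differ considerably. Take $(M_1,N_1,M_2,N_2)=(2,4,3,2)$. Then $F_{12}$ takes the values $18,8,0$ at $t=0,1,2$, and $F_{21}\ge F_{12}$. For $0<r\le1$,
\[
d(r,r)=\min\{6-4r,\ 16(1-r)\},\qquad d_{\rm JD}(r,r)=\min\{6-4r,\ 8(1-r)\}.
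\]
With CSIT, the weaker user's point-to-point diversity is retained up to $r=5/6$. Joint decoding retains it only up to $r=1/2$, and attains half of the optimal diversity for $r\ge5/6$.

\section{Conclusion}
\label{sec:concl}

The DMT of the two-user MIMO IC with CSIT was determined for arbitrary antenna numbers and link strengths. It is given by linear programs in general and by a four-term formula at equal SNRs. The proof iterates two conditional eigenvalue distributions around the cycle of links. The DMT without CSIT is bounded above by Theorem~\ref{thm:main}, but it is not determined here in general.

\appendices

\section{Proof of Lemma~\ref{lem:align}}
\label{app:align}

We may take $X$ and $Y$ diagonal, with decreasing entries. The assertion about zero probability is the monotonicity of eigenvalues. Put $t_{il}=\rho^{y_i-x_l}$. This is nondecreasing in $l$, and $\prod_{i,l}(t_{il}\land1)=\rho^{-E(x,y)}$. The relation $UXU^\dagger\preceq cY$ says that the matrix $[U_{il}/\sqrt{t_{il}}]$ has operator norm at most $\sqrt c$.

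Realize $U$ through the factorization $A=UQ$ of an i.i.d.\ $\mathcal{CN}(0,1)$ matrix $A$, where $Q$ is upper triangular with positive diagonal. Then $U$ is Haar and independent of $Q$.

For the upper bound, choose $c'$ with $\Pr(\|Q\|_{\rm op}\le c')\ge\frac12$. If $UXU^\dagger\preceq cY$ and $\|Q\|_{\rm op}\le c'$, then
\[
|A_{il}|\le\sum_{l'\le l}|U_{il'}||Q_{l'l}|\le nc'\sqrt{c\,t_{il}}\quad\text{for all }i,l.
\]
This last event has probability $O(\rho^{-E(x,y)})$. The independence of $U$ and $Q$ gives the bound.

For the lower bound, let $x\le y$, so that $t_{ll}\ge1$. Consider the event that $|(A-I)_{il}|^2\le(t_{il}\land1)/(4n^2)$ for all $i,l$. Its probability is at least a constant times $\rho^{-E(x,y)}$. On this event $|A_{il}|\le2\sqrt{t_{il}}$ and $\|Q^{-1}\|_{\rm op}=\|A^{-1}\|_{\rm op}\le2$. Since $U=AQ^{-1}$ and $Q^{-1}$ is upper triangular, $|U_{il}|\le4n\sqrt{t_{il}}$. Hence $UXU^\dagger\preceq16n^4Y$.

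\section{Proofs of Theorems~\ref{thm:wishart} and~\ref{thm:sum}}
\label{app:laws}

For $\gamma\in\mathcal E_n$ let $\Gamma_\gamma=\mathrm{diag}(\rho^{\gamma_i})$. We use the fact that a bounded subset of $\mathcal E_n$ is covered by $O(\eps^{-n})\le\rho^\eps$ balls of radius $\eps$.

\subsection{Proof of Theorem~\ref{thm:wishart}}

We may take $B$ diagonal. Put $W=I+HBH^\dagger$. The $l$-th largest eigenvalue of $HBH^\dagger$ is at most $\|H\|_{\rm op}^2$ times that of $B$, and it is zero for $l>m$. The Gaussian tail bound for the event $\|H\|_{\rm op}^2>\rho^\eps$ now gives (a).

Fix $c=\max\{c_n,mn+1\}$. The event $W\preceq c\Gamma_\gamma$ implies that $|H_{il}|^2\le c\rho^{\gamma_i-b_l}$ for all $i,l$. It is implied by $|H_{il}|^2\le\rho^{\gamma_i-b_l}$ for all $i,l$. Since $\sum_{i,l}(b_l-\gamma_i)^+=\int b(n-\gamma)$, we obtain
\begin{equation}
\Pr(W\preceq c\Gamma_\gamma)=\rho^{-\int b(n-\gamma)+O(\eps)}.\label{eq:test1}
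\end{equation}
The law of $W$ is unitarily invariant. So Lemma~\ref{lem:align} estimates the same probability conditionally on $w$.

Take $\gamma_i=z_i+\eps$. If $\|w-z\|\le\eps$, then $w\le\gamma$, and the conditional probability is at least $\rho^{-\int z(n-z)-O(\eps)}$. Comparison with \eqref{eq:test1} gives
\[
\Pr(\|w-z\|\le\eps)\le\rho^{-\int(b-z)(n-z)+O(\eps)},
\]
which is (b).

Now let $z\le b$ and take $\gamma=z$. Only those $w$ with $w_i\le z_i+O(\eps)$ for all $i$ contribute to \eqref{eq:test1}. Cover them by $\eps$-balls. Moving a center by $O(\eps)$ changes the exponents below by $O(\eps)$, so in computing them we may assume that each center $z'$ satisfies $z'\le z$. By (b) and Lemma~\ref{lem:align}, the ball around $z'$ contributes at most $\rho^{-e(z')+O(\eps)}$, where
\begin{align*}
e(z')&=\int\big[(b-z')(n-z')+z'(n-z)\big]\\
&=\int b(n-z)+\int(b-z')(z-z')\ \ge\ \int b(n-z)+\|z-z'\|.
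\end{align*}
The inequality holds because $b-z'\ge1$ wherever $z>z'$. For a large constant $C$, the event $\|w-z\|>C\eps$ therefore contributes less than half of \eqref{eq:test1}. On its complement, the conditional probability is at most $\rho^{-\int z(n-z)+O(\eps)}$. Dividing \eqref{eq:test1} by this bound gives (c).

\subsection{Proof of Theorem~\ref{thm:sum}}

Put $P=2(X_U^{-1}+Y^{-1})^{-1}$, so that $P\succeq I$. The determinant formula follows from
\[
\det(X_U+Y)=2^n\det X\det Y/\det P.
\]
Since $P\preceq2X_U$ and $P\preceq2Y$, we have $\theta_l\le x_l\land y_l+O(\eps)$. The eigenspaces of $X_U$ and $Y$ with eigenvalues above $\rho^\tau$ intersect in dimension at least $x(\tau)+y(\tau)-n$. On the intersection, the quadratic form of $P^{-1}$ is less than $\rho^{-\tau}$. So $\theta(\tau)\ge x(\tau)+y(\tau)-n$, and (a) follows.

Let $\Gamma=V\Gamma_\gamma V^\dagger$, where $V$ is Haar and independent of $U$. If $\Gamma\preceq c_nX_U$ and $\Gamma\preceq c_nY$, then $\Gamma\preceq c_nP$. Conversely, $\Gamma\preceq c_nP$ implies $\Gamma\preceq2c_nX_U$ and $\Gamma\preceq2c_nY$. The comparisons with $X_U$ and with $Y$ are independent, because $U^\dagger V$ and $V$ are. Lemma~\ref{lem:align} gives
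\begin{equation}
\Pr(\Gamma\preceq c_nP)\le\rho^{-\int\gamma(2n-x-y)+O(\eps)},\label{eq:test2}
\end{equation}
with a matching lower bound when $\gamma\le x\land y$.

Take $\gamma_i=(z_i-\eps)^+$. If $\|\theta-z\|\le\eps$, then $\gamma\le\theta$. Given such a $P$, the event in \eqref{eq:test2} has probability at least $\rho^{-\int z(n-z)-O(\eps)}$. Comparison with \eqref{eq:test2} gives (b).

Now let $z$ lie in the stated set and take $\gamma=z$. Only those $\theta$ with $\theta_i\ge z_i-O(\eps)$ contribute. As above, cover them by $\eps$-balls with centers $z'\ge z$. The exponent of the contribution of one ball is at least the following quantity, up to $O(\eps)$:
\[
\int\big[z'(n-x-y+z')+z(n-z')\big]=\int z(2n-x-y)+\int(z'-z)(n-x-y+z').
\]
Since $z\ge x+y-n$, we have $n-x-y+z'\ge1$ wherever $z'>z$. The last integral is thus at least $\|z'-z\|$. So for large $C$, the event $\|\theta-z\|\le C\eps$ accounts for at least half of the probability in \eqref{eq:test2}. On this event the conditional probability is at most $\rho^{-\int z(n-z)+O(\eps)}$, and (c) follows.

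\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

The exponent of $I_1$ is that of \cite{ZT}. The quantity $I_3$ is $I_5$ with $G_{21}=0$, so the argument for $I_5$ covers it with $q=0$. By symmetry, it remains to treat $I_5$ and $I_6$.

{\bf Step 1: The joint distribution.} Let $p=\xi(S_{12})$ and $q=\xi(S_{21})$. These are also the profiles of $T_{12}$ and $T_{21}$. By Theorem~\ref{thm:wishart} with $B=\rho^{a_{ij}}I$, they have costs $L_{12}$ and $L_{21}$ on the sets where these are finite. Put
\[
W_1=I+G_{11}T_{12}^{-1}G_{11}^\dagger,\qquad W_2=I+G_{22}T_{21}^{-1}G_{22}^\dagger.
\]
Given $H_{12}$ and $H_{21}$, these matrices are independent and unitarily invariant in law. Theorem~\ref{thm:wishart} applies to $w_1=\xi(W_1)$ with $B=\rho^{a_{11}}T_{12}^{-1}$. For this $B$,
\[
b(\tau)=M_1-p(a_{11}-\tau)\ \text{ for almost every }\tau<a_{11},\qquad b(\tau)=0\ \text{ for }\tau\ge a_{11}.
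\]
The same holds for $w_2=\xi(W_2)$, with the users exchanged.

Given also $w_1$ and $w_2$, Theorem~\ref{thm:sum} applies independently to the pairs $(W_1,S_{21})$ and $(W_2,S_{12})$. Call the overlaps $\theta_1$ and $\theta_2$. For $S,W\succeq I$ we have $\frac12(S+W)\preceq S+W-I\preceq S+W$. Hence
\begin{equation}
I_5/\log\rho=|p|+|q|+|w_1-\theta_1|+|w_2-\theta_2|+O(\eps),\label{eq:I5}
\end{equation}
where $|w-\theta|$ stands for $|w|-|\theta|$.

The first two terms of $I_6$ can be written as
\[
\log\det(S_{21}+S_{11}-I)+\log\det(T_{12}+T_{11}-I)-\log\det T_{12}.
\]
The profile $k=\xi(S_{11})$ has cost $\int_0^{a_{11}}\delta(M_1,N_1;k)$. The law of $H_{11}$ is invariant under independent left and right rotations. So, given $k$, the eigenbases of $S_{11}$ and $T_{11}$ may be taken to be independent and Haar. Theorem~\ref{thm:sum} then applies independently to $(S_{11},S_{21})$ and $(T_{11},T_{12})$, with overlaps $\theta'$ and $\theta''$. This gives
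\begin{equation}
I_6/\log\rho=|p|+|q|+|k-\theta'|+|k-\theta''|+|w_2-\theta_2|+O(\eps).\label{eq:I6}
\end{equation}

Call a tuple of these vectors \emph{feasible} if each vector lies in its set $\mathcal F$, given the earlier ones. Its \emph{cost} is the sum of the individual costs. Its \emph{rate} is the right side of \eqref{eq:I5} or \eqref{eq:I6} without the error term. The feasible tuples form a compact set.

Each set $\mathcal F$ consists of the profiles lying between two given profiles, which are Lipschitz functions of the earlier vectors. If the earlier vectors move by $O(\eps)$, truncation to the new bounds moves a point of $\mathcal F$ by $O(\eps)$. The costs are Lipschitz as well. Successive conditioning therefore proves (a), (b) and (c) of Definition~\ref{def:cost} for the whole tuple.

For $i=5,6$, let $m_i(R)$ be the least cost of a feasible tuple of rate at most $R$. Use (a), (b) and a covering by $\eps$-balls for the upper bound, and (c) at a minimizer for the lower bound. For fixed $R>0$ and any fixed real $\kappa'$, we get
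\begin{equation}
\rho^{-m_i(R-C\eps)-O(\eps)}\le\Pr(I_i<R\log\rho+\kappa')\le\rho^{-m_i(R+C\eps)+O(\eps)}.\label{eq:sandwich}
\end{equation}

{\bf Step 2: Elimination of the auxiliary profiles.} We show that $m_i=d_i$. Fix $p,q$, and also $k$ if $i=6$. The remaining variables split into blocks, which are coupled only through the total rate.

A block of the first kind is a pair $(w,\theta)$, with a given dimension $N$ and given profiles $b$ and $y\le N$. Its constraints are $w\le b\land N$ and $(w+y-N)^+\le\theta\le w\land y$. Put $u=w-\theta$ and $n=N-y$. Then $0\le u\le b\land n$, and the rate of the block is $|u|$. Its cost integrand satisfies
\begin{equation}
(b-w)(N-w)+(w-u)(n-u)\ge(b-u)(n-u),\label{eq:block}
\end{equation}
because $N-w\ge n-u$. Equality holds if $w=b$ or $\theta=y$.

A block of the second kind is one of $\theta',\theta''$. It has the same form, with $w=b=k$ prescribed. Then \eqref{eq:block} is an equality, and $\theta\le y$ becomes $u\ge k-y$. These observations prove that $m_i\ge d_i$.

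For the converse, we must show that an optimal $u$ for each rate budget comes from \emph{nonincreasing} $w$ and $\theta$. Lowering $u(\tau)$ from $l$ to $l-1$ raises $(b-u)(n-u)$ by $b+n-2l+1$. This increment is a positive integer, and it grows as $l$ falls. For integers $s\ge0$ put
\[
u^s=\min\big\{b,\ n,\ \lfloor(b+n+1-s)/2\rfloor^+\big\}.
\]
Both $u^s$ and $u^{s+1}$ minimize $(b-u)(n-u)+su$ at every $\tau$, and they differ by at most one. Consequently, any $u$ with $u(\tau)\in\{u^s(\tau),u^{s+1}(\tau)\}$ has the least cost among functions of rate at most $|u|$. Also, $u^0$ has cost zero, and $u^s=0$ for large $s$.

As a function of $(b,n)$, $u^s$ is nondecreasing and $1$-Lipschitz in each variable. As $\tau$ grows, $b$ falls and $n$ rises. Hence $b-u^s$ and $u^s+y=N-(n-u^s)$ are nonincreasing in $\tau$. Therefore
\[
w^s=b\land(u^s+y),\qquad\theta^s=(b-u^s)\land y
\]
are profiles. They are feasible, they satisfy $w^s-\theta^s=u^s$, and they give equality in \eqref{eq:block}.

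We have $w^s\ge w^{s+1}$ and $\theta^s\le\theta^{s+1}$. At each $\tau$, at most one of these inequalities is strict, because $u^s-u^{s+1}\le1$. For thresholds $\tau_1,\tau_2\ge0$ define
\[
w=\begin{cases}w^s,&\tau<\tau_1,\\ w^{s+1},&\tau\ge\tau_1,\end{cases}\qquad
\theta=\begin{cases}\theta^{s+1},&\tau<\tau_2,\\ \theta^{s},&\tau\ge\tau_2.\end{cases}
\]
Both functions are nonincreasing. At each $\tau$, the pair $(w,\theta)$ equals $(w^s,\theta^s)$ or $(w^{s+1},\theta^{s+1})$. As the thresholds vary, the rate takes every value between $|u^{s+1}|$ and $|u^s|$. This settles blocks of the first kind.

For a block of the second kind, the minimizers are $\max\{u^s,k-y\}=k-\theta^s$, and the same construction with $\tau_2$ alone applies. Thus $m_i=d_i$.

{\bf Step 3: The linear program.} Put $s_0=\max_i(M_i+N_i)$. For integers $s\ge0$ define
\[
g_s(m,n)=\min_u\{\delta(m,n;u)+su\},\qquad h_s^N(m,y)=\min_{u\ge m-y}\{\delta(m,N-y;u)+su\}.
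\]
Let $\Lambda_s$ be the sum, over the blocks, of $\int g_s(b,N-y)$ for the first kind and $\int h_s^N(k,y)$ for the second. All increments in Step 2 are integers at most $s_0$. So the least total cost of the blocks under a rate budget $c$ is
\begin{equation}
\max_{0\le s\le s_0}(\Lambda_s-sc),\label{eq:dual}
\end{equation}
provided that $c\ge c_{\min}$. Here $c_{\min}=0$ for $d_5$. For $d_6$, with vectors padded by zeros,
\[
c_{\min}=\sum_l(k_l-q_l)^++\sum_l(k_l-p_l)^+.
\]

We claim that $\Lambda_s$ is convex in the vectors $p,q,k$. Substitute $j=m-u$, and put $n=N-y$ in the case of $h_s^N$. The function being minimized becomes
\[
\psi(j)=j(j+n-m-s)+sm,
\]
on the range $(m-n)^+\le j\le m$, with the further constraint $j\le y$ for $h_s^N$.

The constraint $j\ge m-n$ can be replaced by $j\le s$. Indeed, the vertex of $\psi$ is at $(m-n+s)/2$. If $s\ge m-n$, neither constraint affects the minimum. If $s<m-n$, both minima equal $sn$.

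Now $\psi$ is submodular in $(j,m,-n)$, and the new constraints $0\le j\le s$, $j\le m$ and $j\le y$ define a sublattice. Partial minimization over a sublattice preserves submodularity \cite{Top}. Hence the mixed second differences $e_s(i,i')$ of $g_s$ are nonnegative, and those of $h_s^N$ are nonpositive.

Since $g_s$ vanishes when either argument is zero,
\begin{align*}
&\int_0^{a_{11}}g_s\big(M_1-p(a_{11}-\tau),N_1-q(\tau)\big)\,d\tau\\
&\qquad=\sum_{i=1}^{M_1}\sum_{i'=1}^{N_1}e_s(i,i')\,(a_{11}-p_{M_1+1-i}-q_{N_1+1-i'})^+.
\end{align*}
This is convex, and so is the corresponding term for the second user. Since $h_s^N(0,y)=0$, the integral $\int h_s^N(k,y)$ is a linear function of $k$ plus a combination of the terms $k_i\land y_{i'}$ with nonpositive coefficients. This is convex too, which proves the claim.

The link costs are linear. For example,
\[
L_{12}=\sum_{l\le M_1\land N_2}(M_1+N_2-2l+1)(a_{12}-p_l).
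\]
Thus $d_5(R)$ and $d_6(R)$ are obtained by minimizing the link costs plus \eqref{eq:dual}, with $c=R-|p|-|q|$. The constraints are $c\ge c_{\min}$ and the linear order and range constraints on the vectors. This is a convex piecewise linear problem with $O(s_0^3)$ terms, and hence a linear program of polynomial size. Its value is finite, nonincreasing, convex and piecewise linear for $R\ge0$.

{\bf Step 4: Conclusion.} Each $d_i$ is continuous at $R>0$. By \eqref{eq:sandwich}, the event $I_i<R\log\rho+\kappa'$ has exponent $d_i(R)$. By Lemma~\ref{lem:gap}, the outage event contains the union of the seven such events with $\kappa'=0$. It is contained in their union with $\kappa'=3\kappa$. The theorem follows.

\section{Proof of Theorem~\ref{thm:closed}}
\label{app:closed}

The function $f_{12}$ is convex, is nonnegative on $[0,t_{12}]$, and vanishes at $t_{12}$. So $F_{12}$ is convex and nonincreasing on $[0,\infty)$. We write $\bar q(\tau)=q(1-\tau)$, and similarly for other functions.

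{\bf Step 1: $d_3\ge F_{12}$ and $d_5\ge F_{12}$.} Take a point of \eqref{eq:d5} with finite cost, and reflect the variable in $D_1$. At a fixed $\tau$, define the nonnegative integers
\[
\alpha_1=M_1-p-\bar u_1,\quad\beta_1=N_1-\bar q-\bar u_1,\quad\alpha_2=N_2-p-u_2,\quad\beta_2=M_2-\bar q-u_2.
\]
Since $\delta(M_1,N_2;p)\ge\alpha_1\alpha_2$, we have
\[
L_{12}+D_1+D_2\ge\int_0^1K,\qquad K=\alpha_1\alpha_2+\alpha_1\beta_1+\alpha_2\beta_2.
\]
Put $t=p+\bar q+\bar u_1+u_2$, $A=M_1-t$ and $B=N_2-t$. Then $\alpha_1=A+\bar q+u_2$ and $\alpha_2=B+\bar q+\bar u_1$. There are four cases.
\begin{itemize}
\item If $A,B\ge0$, then $f_{12}(t)=AB+A(\bar q+\bar u_1)+B(\bar q+u_2)+A\beta_1+B\beta_2\le K$.
\item If $A<0\le B$, then $f_{12}(t)=B(\alpha_1+\beta_2)\le K$.
\item If $B<0\le A$, then $f_{12}(t)=A(\alpha_2+\beta_1)\le K$.
\item If $A,B<0$, then $F_{12}(t)=0$.
\end{itemize}
At integers, $F_{12}$ equals $f_{12}$ or $0$. So $K\ge F_{12}(t)$ in every case. Jensen's inequality gives $d_5\ge F_{12}$. The term $L_{21}$ was not used, so the case $q=0$ gives $d_3\ge F_{12}$.

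{\bf Step 2: $d_3\le F_{12}$.} For an integer $t\le t_{12}$, take the constant functions
\[
p=t\land M_1\land N_2,\qquad u_1=(t-N_2)^+,\qquad u_2=(t-M_1)^+
\]
on $(0,1)$. Their rate is $t$, and substitution shows that their cost is $f_{12}(t)$. Since $d_3$ is convex and nonincreasing, $d_3\le F_{12}$. Thus $d_3=F_{12}$, and by symmetry $d_4=F_{21}$.

{\bf Step 3: The weighted bounds are redundant.} We first record two inequalities, valid for all link exponents at every point of \eqref{eq:d6} with finite cost. The constraints $u\ge k-q$ and $v\ge k-p$ give $N_1-k\ge N_1-q-u$ and $M_1-k\ge M_1-p-v$. Therefore
\begin{equation}
\tilde D_1\ge\int_0^{a_{11}}\delta(M_1,N_1-q;u),\qquad\tilde D_1\ge\int_0^{a_{11}}\delta(M_1-p,N_1;v).\label{eq:onesided}
\end{equation}

We shall prove that
\begin{equation}
d_6(2r_1+r_2)\ge\min\{d_{M_1,N_1}(r_1),\ F_{12}(r_1+r_2),\ F_{21}(r_1+r_2)\}.\label{eq:redundant}
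\end{equation}
Both sides are invariant under the reversal in Remark~\ref{rem:recip}, so we may assume that $M_2\le N_2$. Take a point of \eqref{eq:d6} with finite cost $J$ and rate at most $2r_1+r_2$. At each $\tau$ put
\[
\alpha=M_2-\bar q-u_2,\qquad\beta=N_2-p-u_2,\qquad\gamma=M_1-p-v,\qquad e=\alpha\land p.
\]
These are nonnegative, and $D_2=\int_0^1\alpha\beta$.

First use $(q,u,u_2+e)$ as a point in the problem defining $d_4$. We have
\[
\delta(M_2-\bar q,N_2;u_2+e)=(\alpha-e)(\beta+p-e)\le\alpha\beta,
\]
since $e=\alpha$ or $e=p$. Together with \eqref{eq:onesided}, this shows that the point has cost at most $J$. Hence
\[
F_{21}(R')\le J,\qquad R'=|q|+|u|+|u_2|+|e|.
\]

Next put $z=v+p-e\ge0$. Then $M_1-z=\gamma+e$ and $N_1-z\le N_1-v$. Using $e\le\alpha$ and $M_2\le N_2$, we also have
\[
N_1-z\le N_1-p+\alpha\le(N_1-\bar q)+\beta.
\]
It follows that
\[
d_{M_1,N_1}(z)=(\gamma+e)(N_1-z)^+\le\gamma(N_1-v)+\alpha\beta+\alpha(N_1-\bar q).
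\]
The integrals of the three terms on the right are at most $\tilde D_1$, $D_2$ and $L_{21}$, respectively. The first bound is \eqref{eq:onesided}, and the last uses $\alpha\le M_2-\bar q$. By Jensen's inequality,
\[
d_{M_1,N_1}(R'')\le J,\qquad R''=|v|+|p|-|e|.
\]

Finally, $R'+R''\le2r_1+r_2$. So either $R''\le r_1$ or $R'\le r_1+r_2$, and \eqref{eq:redundant} follows by monotonicity. The same argument applies to $d_7$. Theorem~\ref{thm:main} now gives the stated formula.

\section{Proof of Corollary~\ref{cor:free}}
\label{app:free}

By Remark~\ref{rem:recip} we may assume that $M\ge N$. Put $r=\max\{r_1,r_2\}$. The identity is trivial for $r\ge N$, so let $r<N$.

Suppose that $M\ge3N-1$. Let $\phi$ linearly interpolate $t(M-2N+t)$ at $t=0,\dots,N$, with $\phi=0$ for $t\le0$. This function is convex and nondecreasing. For integers $t\ge1$ we have $2(M-2N+t)\ge M-N+t$. Hence
\[
2\phi(N-r)\ge d_{M,N}(r).
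\]

All cross-link profiles are at most $N$. With $t=N-q-u_1$, the integrand of $D_1$ is therefore at least $t(M-2N+t)$. Jensen's inequality, applied to $D_1$ and likewise to $D_2$, gives
\[
D_1\ge\phi(N-|q|-|u_1|),\qquad D_2\ge\phi(N-|p|-|u_2|).
\]
So $d_3$, $d_4$ and $d_5$, evaluated at $r_1+r_2$, are all at least $2\phi(N-r)$.

For $d_6$, the inequalities \eqref{eq:onesided} give in the same way
\[
\tilde D_1\ge d_{M,N}(|q|+|u|),\qquad\tilde D_1\ge\phi(N-|v|).
\]
If $|q|+|u|\le r_1$, the cost is at least $d_{M,N}(r)$. Otherwise $|v|+|p|+|u_2|\le2r$, and then $\tilde D_1+D_2\ge2\phi(N-r)$. The same holds for $d_7$. Thus the minimum in Theorem~\ref{thm:main} equals $d_{M,N}(r)$.

Conversely, suppose that $M<3N-1$. Take $a_{12}=a_{21}=1$, and let $r_1=r_2=r$ be slightly less than $N$. If $M<2N$, then $F_{12}(2r)=0<d_{M,N}(r)$. If $M\ge2N$, then
\[
F_{12}(2r)=2(N-r)(M-2N+1)<(N-r)(M-N+1)=d_{M,N}(r).
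\]
In both cases, Theorem~\ref{thm:closed} shows that the identity fails.

\end{document}
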